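\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\val}{val}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\bbC}{\mathbb C}
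\newcommand{\bI}{\mathbf I}
\newcommand{\rH}{\mathrm H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}

\title{The exceptional parameters of the local Ginzburg--Soudry identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $J_s$ be the twisted Jacquet module, in the doubling tower of Ginzburg and Soudry, of the representation induced from the Speh representation $\Delta(\tau,m+i)|\det|^s$ over a $p$-adic field. It is a representation of a product $G\times H$ of split classical groups. For a representation $\sigma$ of $G$ of finite length, Hou proved that the open orbit identifies $(J_s\otimes\sigma)_G$ with an induced representation, outside a finite set of values of $q_F^{-s}$. We determine the exceptional set exactly. It consists of the poles of the factors $L(s+\frac{i+1}2,\pi\times\tau)$, where $\pi$ runs over the general linear parts of the Jacquet modules of $\sigma$. At each of these poles the open orbit map is neither injective nor surjective. For tempered $\sigma$, no exceptional parameter has real part at least $-i/2$. We also prove that, for every $s$, the homology of $J_s\otimes\sigma$ has finite length and its Euler characteristic is the induced representation.
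\end{abstract}

\section{Introduction}

The generalized doubling method of Cai, Friedberg, Ginzburg and Kaplan \cite{CFGK19,CFK22} represents the tensor product $L$-functions of a classical group $G$ and a general linear group. Its kernel is a Fourier coefficient of an Eisenstein series induced from a Speh representation. Ginzburg and Soudry \cite{GS21} extended this kernel to a tower indexed by $i\ge0$. The $i$th kernel lives on a product $G\times H$. Its pairing with a cuspidal representation $\sigma$ of $G$ is an Eisenstein series on $H$, induced from a Speh representation of length $i$ and a conjugate of $\sigma$.

Hou \cite{H26} established a non-archimedean counterpart of this identity for every $\sigma$ of finite length. The local kernel is a twisted Jacquet module $J_s$. An open orbit gives a map from the expected induced representation to the coinvariants $(J_s\otimes\sigma)_G$. Theorem~1 of \cite{H26} says that this map is an isomorphism when $q_F^{-s}$ avoids a finite set $\mathcal B(\tau,\sigma)$. That set comes from a comparison of central characters and is only an upper bound. One parameter at which the identity fails is exhibited in \cite[Remark~4.6]{H26}.

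We give a necessary and sufficient condition for the map to be an isomorphism (Theorem~\ref{main}). It holds for all the data allowed in Theorem~1 of \cite{H26}. We also prove a form of the identity that has no exceptional parameters (Theorem~\ref{euler}).

\subsection{The main theorem}

Let $F$ be a non-archimedean local field of characteristic zero, with uniformizer $\varpi$ and residue field of order $q_F$. Let $\mathcal H_r$ be either the family of symplectic groups or the family of split special orthogonal groups over $F$. Fix $n,m\ge1$ and $i\ge0$, with $m$ even in the symplectic case. Put $G:=\mathcal H_m$ and $H:=\mathcal H_{2ni+m}$, and let $W$ and $Y$ be their defining spaces.

Let $\tau$ be an irreducible unitary generic representation of $\GL_n(F)$, and let $\Delta(\tau,c)$ be its Speh representations \cite{CFGK23}. Write $\nu:=|\det|$. Let $\Sigma_s$ be the representation of $\mathcal H_{2n(m+i)}$ induced from $\Delta(\tau,m+i)\nu^s$ on the Siegel parabolic subgroup. Put $J_s:=J_{U,\psi_U}(\Sigma_s)$, where $(U,\psi_U)$ is the pair of \cite{GS21,H26}, recalled in Section~\ref{frames}.

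Throughout, $\sigma$ is an admissible representation of $G$ of finite length. Put
\[
 \bI_s:=(J_s\otimes\sigma)_G,\qquad
 \Pi_s:=\Ind_{Q_{ni}}^H\bigl(\Delta(\tau,i)\nu^s\boxtimes\sigma^\iota\bigr),\qquad
 s':=s+\frac{i+1}2 .
\]
Here $Q_{ni}$ has Levi subgroup $\GL_{ni}\times G$, and $\iota$ is the automorphism fixed in \cite{H26}. Let
\[
 \phi_s:\Pi_s\longrightarrow\bI_s
\]
be the map induced by the open orbit.

For a nonzero isotropic subspace $E\subset W$ of dimension $e$, let $r_E(\sigma)$ be the normalized Jacquet module along the stabilizer of $E$. It is a representation of $\GL(E)\times G_e$, where $G_e:=\mathcal H_{m-2e}$. Let $\Jac(\sigma)$ be the finite set of irreducible representations $\pi$ of general linear groups such that some $\pi\boxtimes\sigma'$ is a subquotient of some $r_E(\sigma)$. For $G=\SO_{2d}$, both orbits of maximal isotropic subspaces are included.

\begin{maintheorem}\label{main}
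For every $s\in\bbC$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The map $\phi_s$ is an isomorphism.
\item[(ii)] The map $\phi_s$ is injective.
\item[(iii)] The map $\phi_s$ is surjective.
\item[(iv)] The Rankin--Selberg factor $L(s',\pi\times\tau)$ is finite for every $\pi\in\Jac(\sigma)$.
\end{enumerate}
When they hold, $\rH_j(G,J_s\otimes\sigma)=0$ for all $j>0$.
\end{maintheorem}

We call $s$ \emph{exceptional} if these conditions fail. Up to the shift by $i/2$, the exceptional set is the same at every level of the tower. It can be strictly smaller than $\mathcal B(\tau,\sigma)$. For example, take $n=1$, $\tau=1$ and $G=\Sp_4$. Let $\sigma$ be a constituent of the representation induced from a supercuspidal representation of $\GL_2$ with unramified central character. Then $\mathcal B(\tau,\sigma)$ is not empty, but no parameter is exceptional.

In a right half plane the criterion can be read from the Langlands data. Write $\tau=\delta_1\times\dots\times\delta_r$ with $\delta_j$ essentially square-integrable. Let $\ex(\delta_j)$ be the real exponent of $\delta_j$, and put $\theta:=\max_j|\ex(\delta_j)|$. Then $\theta<1/2$, and $\theta=0$ for tempered $\tau$.

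\begin{corollary}\label{halfplane}
Let $\sigma$ be the Langlands subrepresentation of $\delta'_1\times\dots\times\delta'_l\rtimes\sigma_0$, where $\sigma_0$ is tempered, the $\delta'_p$ are essentially square-integrable, and $\ex(\delta'_1)\le\dots\le\ex(\delta'_l)<0$. Assume $\Rea s'>\theta$. Then $s$ is exceptional if and only if $\prod_pL(s',\delta'_p\times\tau)=\infty$. In particular, if $\sigma$ is tempered, then $\phi_s$ is an isomorphism whenever $\Rea s'>\theta$.
\end{corollary}

The half plane contains $\Rea s\ge-i/2$. For tempered $\tau$ it cannot be enlarged, since $s'=0$ is exceptional for the tempered subrepresentations of $\tau^\vee\rtimes\sigma_0$.

The next theorem has no condition on $s$. Brackets denote classes in the Grothendieck group.

\begin{maintheorem}\label{euler}
For every $s\in\bbC$, the $H$-modules $\rH_j(G,J_s\otimes\sigma)$ have finite length and vanish for $j>\lfloor m/2\rfloor$. Moreover,
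\[
 \sum_j(-1)^j[\rH_j(G,J_s\otimes\sigma)]=[\Pi_s]
 \qquad\text{and}\qquad [\bI_s]\ge[\Pi_s].
\]
\end{maintheorem}

\paragraph{The case $i=0$.}
Here $J_s$ is the module for which Gourevitch and Kaplan \cite{GK23} proved multiplicity one outside a discrete set of parameters. For irreducible $\sigma$, Theorem~\ref{main} shows that $\phi_s$ is zero whenever it is not an isomorphism. Thus, at an exceptional parameter, every equivariant map from $J_s$ to $\sigma^\vee\boxtimes\pi$ vanishes on the open orbit. For $n=1$, the relation between the boundary and the poles of doubling integrals goes back to \cite{HKS96,Y14}, and Droschl \cite{D23} proved multiplicity one at all parameters. For general $n$ and unitary representations, poles in a right half plane are produced with entire sections in \cite[Section~8]{CFK24}.

\paragraph{Comparison with the theta correspondence.}
The model for our results is the theta correspondence for general linear groups. There M\'inguez \cite{M08} related the boundary of the space of matrices to poles of the Godement--Jacquet $L$-function. Fang, Sun and Xue \cite{FSX18} and Chen, Li, Long, Tang and Zou \cite{CLLTZ25} computed the big theta lift when this $L$-function is holomorphic at the relevant point. The first formula in Theorem~\ref{euler} is the analogue of a formula of Adams, Prasad and Savin \cite{APS17}. For a classical group, the poles of $L(s',\sigma\times\tau)$ do not give the right criterion on the whole plane. Indeed, a supercuspidal representation of $G\ne\SO_2$ has no exceptional parameters.

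\subsection{The orbit contributions}

The orbits other than the open one are indexed in \cite{H26} by $1\le e\le\lfloor m/2\rfloor$. Each has a coefficient $\cE_{e,s}$, which is a representation of $\GL_e\times\GL_{ni+e}\times G_e$. On the factor $\GL_e$, only the action of the center is used there. We determine the action of the whole Bernstein center.

A \emph{shape} is an $r$-tuple $\kappa$ of partitions, in which the number of parts of the $j$th partition is at most the length of the segment of $\delta_j$. Section~\ref{shapes} attaches to it a size $|\kappa|$ and a product $Z(\kappa)$ of ladder representations.

\begin{maintheorem}\label{layers}
For each shape $\kappa$ of size $e\ge1$ there is a representation $\Theta_\kappa$ of $\GL_e$ of finite length, independent of $m$, $i$ and $s$, on which the Bernstein center acts by the same character as on $Z(\kappa)$. The module $\cE_{e,s}$ has a filtration indexed by the shapes of size $e$. Its quotient at $\kappa$ is either zero or
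\[
 \Theta_\kappa\nu^{s'}\boxtimes Z(i+\kappa)\nu^{s-(i-1)/2}\boxtimes\mathbf 1_{G_e}.
\]
\end{maintheorem}

The proof uses the Kirillov--Shalika model of Lapid and Mao \cite{LM20}. Theorem~\ref{layers} shows that condition (iv) is sufficient. It does not show necessity, because contributions of different orbits could cancel in the long exact sequences. For necessity we construct a section supported near one boundary orbit. Its doubling integral is a Ginzburg--Kaplan integral for $\GL_e\times\GL_n$, and the functional equation of that integral forces a pole. A count of shapes then shows that the order of the pole is large enough to give an element of $\ker\phi_s$. The coordinates used near the boundary are an instance of the local structure theorem \cite{BLV86}. Treating doubling integrals as formal Laurent series in algebraic families follows Girsch \cite{G21}.

\subsection{Further directions}

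Theorem~\ref{main} concerns the map $\phi_s$, as does Theorem~1 of \cite{H26}. We do not determine the isomorphism class of $\bI_s$ at an exceptional parameter. In particular, we do not decide when it is isomorphic to $\Pi_s$ by some other map. We also do not treat the symplectic double cover.

\paragraph{Organization.}
Section~\ref{orbits} recalls the results of \cite{H26} that we use. Section~\ref{coefficients} proves Theorem~\ref{layers}. Section~\ref{poles} compares shapes with poles of $L$-factors. Section~\ref{identity} proves Theorems~\ref{main} and~\ref{euler} and Corollary~\ref{halfplane}.

\subsection{Notation and conventions}

Representations are smooth and complex, and parabolic induction is normalized. The functors $J_V$ and $J_{V,\chi}$ are unnormalized. We write $\omega_\pi$ for a central character. The group $V_{a_1,\dots,a_l}$ consists of the upper block unipotent matrices with the indicated block sizes, and $c^b$ stands for $b$ blocks of size $c$. Fix a nontrivial character $\psi$ of $F$. On $V_{c^b}$ put $\psi_\circ(v):=\psi^{-1}(\sum_j\tr v_{j,j+1})$. We put $\epsilon:=-1$ for symplectic groups and $\epsilon:=1$ for orthogonal groups.

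The local factors of pairs are those of \cite{JPSS83}. If $\pi$ is the Langlands subrepresentation of $\delta'_1\times\dots\times\delta'_l$, then $L(z,\pi\times\tau)=\prod_{p,j}L(z,\delta'_p\times\delta_j)$. Each factor has no zeros, and it is finite for $\Rea z+\ex(\delta'_p)+\ex(\delta_j)>0$. The $\gamma$-factor is multiplicative over supercuspidal supports.

\section{The orbit filtration}\label{orbits}

\subsection{The boundary terms}

Put $d:=\lfloor m/2\rfloor$ and $\Delta:=\Delta(\tau,m+i)$. By \cite[Theorem~3]{H26}, $J_s$ has a filtration with successive quotients $J_{0,s},\dots,J_{d,s}$, of which the first is a submodule. If $G=\SO_{2d}$, the last is a direct sum of two terms, one for each orbit of maximal isotropic subspaces of $W$. Our statements about $J_{d,s}$ then apply to each term.

Let $E$ be an isotropic $e$-plane, with stabilizer $P_E$ and unipotent radical $U_E$. Let $R_e\subset H$ be the corresponding parabolic subgroup with Levi subgroup $\GL_{ni+e}\times G_e$. The same theorem gives isomorphisms
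\begin{equation}\label{terms}
 (J_{0,s}\otimes\sigma)_G\simeq\Pi_s,\qquad
 (J_{e,s}\otimes\sigma)_G\simeq\Ind_{R_e}^H\bigl(\cE_{e,s}\otimes r_E(\sigma)\bigr)_{\GL_e}\quad(e>0).
\end{equation}
The module $J_{e,s}$ is compactly induced from a subgroup of $P_E\times R_e$. By \cite[Theorem~3.7]{H26}, the second isomorphism sends $f\otimes v$ to
\begin{equation}\label{integral}
 h\longmapsto\int_{(\GL_e\ltimes U_E)\backslash G}\operatorname{pr}\bigl(f(g,h)\otimes\sigma(g)v\bigr)\,dg,
\end{equation}
where $\operatorname{pr}$ is the projection to $(\cE_{e,s}\otimes r_E(\sigma))_{\GL_e}$.

The isomorphisms \eqref{terms} are natural and hold for all smooth representations of $G$. The functor $r_E$ is exact and preserves projectives. Applying \eqref{terms} to a projective resolution of $\sigma$ gives $\rH_j(G,J_{0,s}\otimes\sigma)=0$ for $j>0$, and
\begin{equation}\label{homology}
 \rH_j(G,J_{e,s}\otimes\sigma)\simeq\Ind_{R_e}^H\rH_j\bigl(\GL_e,\cE_{e,s}\otimes r_E(\sigma)\bigr)\qquad(e>0,\ j\ge0).
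\end{equation}

We also use the description of $\cE_{e,s}$ in \cite[Theorem~3.8]{H26}. Put
\[
 k:=m-e,\qquad \alpha_e:=\frac{ni-m(n-1)+e}2,\qquad \beta_e:=\frac{e-m(n-1)}2 .
\]
For $n\ge2$, the space of $\cE_{e,s}$ is
\begin{equation}\label{Espace}
 J_{V_{k^n}\times V_{e^{n-1}},\,\psi_\circ\boxtimes\psi_\circ}\bigl(J_{V_{ni+e,\,nk,\,(n-1)e}}(\Delta)\bigr).
\end{equation}
An element $(a,A,b)\in\GL_e\times\GL_{ni+e}\times G_e$ acts on it by
\begin{equation}\label{Eaction}
 |\det a|^{s+\alpha_e-m(n-1)(n-2)/2}\,|\det A|^{s+\beta_e}\,\diag(A,g,\dots,g,a^*,\dots,a^*).
\end{equation}
Here $g=\diag(a,b')$ for a fixed conjugate $b'$ of $b$, and $a^*$ is a fixed conjugate of ${}^ta^{-1}$. There are $n$ copies of $g$ and $n-1$ copies of $a^*$. For $n=1$, $\cE_{e,s}$ is the character $\tau(\det a\det A)|\det a|^{s+\alpha_e}|\det A|^{s+\beta_e}$.

\subsection{Sections on the Grassmannian}\label{frames}

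We restate the construction of the filtration in terms of frames, so that we can work near a boundary orbit. The space of the ambient group is $\mathbb X\oplus(W\oplus Y)\oplus\mathbb X^*$, where $\mathbb X=W^{n-1}$ is isotropic. The group $U$ is the unipotent radical of the stabilizer of the standard flag of $\mathbb X$ with quotients $W$. The character $\psi_U$ is $\psi$ applied to the sum of the traces of the blocks between successive copies of $W$, including the block from $W\subset W\oplus Y$ to $\mathbb X$. The group $G$ acts on all copies of $W$.

We view $\Sigma_s$ as the space of smooth $\Delta$-valued functions on bases $\mathbf b$ of maximal isotropic subspaces in the chosen orbit, with
\[
 f(\mathbf bg^{-1})=|\det g|^{s+(n(m+i)-\epsilon)/2}\Delta(g)f(\mathbf b)\qquad(g\in\GL_{n(m+i)}).
\]
By \cite[Proposition~2.2]{H26}, we may compute $J_s$ with the functions supported on subspaces that meet $\mathbb X$ trivially. Every such subspace is a $U$-translate of a unique $L\oplus\mathbb X^*$ with $L\subset W\oplus Y$ maximal isotropic. Let $\cL$ be the variety of these $L$.

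A \emph{frame} of $L$ is an isomorphism $\ell=(\ell_W,\ell_Y):F^{ni+m}\to L$. Appending a fixed basis of $\mathbb X^*\simeq W^{n-1}$ gives a basis $\hat\ell$ of $L\oplus\mathbb X^*$. The stabilizer $U_\ell$ of this space in $U$ acts on it through $V:=V_{ni+m,m^{n-1}}$. With suitable signs in the fixed basis, $\psi_U$ becomes
\[
 \psi_\ell(v):=\psi^{-1}\Bigl(\tr(\ell_Wv_{1,2})+\sum_{j\ge2}\tr v_{j,j+1}\Bigr).
\]
Put
\[
 \tilde f(\ell):=\int_{U_\ell\backslash U}[f(u^{-1}\hat\ell)]\,\psi_U(u)^{-1}\,du\ \in\ J_{V,\psi_\ell}(\Delta).
\]
The coordinates of $U_\ell\backslash U$ lie in $\Hom(L,\mathbb X)$ and in the symmetric or alternating maps $\mathbb X^*\to\mathbb X$. We use $\ell$ to normalize the measure on the first space. As in \cite[Proposition~2.5]{H26}, with $\lambda:=(ni+m(2-n)-\epsilon)/2$, we have
\begin{align}
 \tilde f(\ell A^{-1})&=|\det A|^{s+\lambda}\diag(A,I)\,\tilde f(\ell)&&(A\in\GL_{ni+m}),\label{rule1}\\
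 \widetilde{gf}(\ell)&=\diag(I_{ni+m},g,\dots,g)\,\tilde f(g^{-1}\ell)&&(g\in G).\label{rule2}
\end{align}

In this way $J_s$ is the space of sections of a sheaf on $\cL$ with stalks $J_{V,\psi_\ell}(\Delta)$; see \cite{BZ76}. The term $J_{e,s}$ consists of the compactly supported sections over the set where $\dim(L\cap W)=e$.

Given $\xi\in\Delta$ and a frame $\ell$, a function $f$ supported near the span of $\hat\ell$ can be chosen so that $\tilde f$ equals $[\xi]$ at all frames near $\ell$. Sections can also be multiplied by locally constant functions on $\cL$. We will use these two facts to construct sections with prescribed values and support.

\section{The boundary coefficients}\label{coefficients}

\subsection{Shapes}\label{shapes}

For a supercuspidal representation $\rho$ and $c\in\mathbb Z$, write $\rho+c:=\rho\nu^c$. We write $\rho\le\rho+c$ when $c\ge0$. Let $[\rho_j^-,\rho_j^+]$ be the segment of $\delta_j$, and let $l_j$ be its length.

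A \emph{row} is a pair $t=(j,l)$ with $0\le l<l_j$. Put $\rho_t:=\rho_j^+-l$, a representation of $\GL_{n_t}$. Thus $\sum_tn_t=n$. A shape is a function $\kappa$ from rows to nonnegative integers that is weakly decreasing in $l$. Its size is $|\kappa|:=\sum_tn_t\kappa_t$. An integer denotes a constant shape. For shapes $\eta\le\mu$, put
\[
 Z(\mu/\eta):=Z_1\times\dots\times Z_r,\qquad
 Z_j:=Z\Bigl(\sum_{t=(j,l)}[\rho_t+\eta_t,\ \rho_t+\mu_t-1]\Bigr),
\]
in the Zelevinsky classification \cite{Z80}. Put $Z(\mu):=Z(\mu/0)$. Then $\Delta(\tau,c)=Z(c)\nu^{(1-c)/2}$.

Each $Z_j$ is a ladder representation. We use the formula of Kret and Lapid \cite{KL12} for its Jacquet modules, together with the geometric lemma. The normalized Jacquet module of $Z(\mu/\eta)$ along a standard maximal parabolic subgroup has a filtration with quotients
\begin{equation}\label{KL}
 Z(\kappa/\eta)\boxtimes Z(\mu/\kappa),\qquad \eta\le\kappa\le\mu.
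\end{equation}
Each shape $\kappa$ of the appropriate size occurs once.

\begin{lemma}\label{rows}
If $|\mu|-|\eta|=bc$ and $J_{V_{c^b},\psi_\circ}(Z(\mu/\eta))\ne0$, then $\mu_t-\eta_t\le c$ for all $t$.
\end{lemma}

\begin{proof}
The representation is a subquotient of the product of the representations $Z[\rho_t+\eta_t,\rho_t+\mu_t-1]$. The wavefront partition of this product has $p$th part $\sum_{\mu_t-\eta_t\ge p}n_t$; see \cite[Chapter~II]{MW87}. By \cite{MW87,GGS17}, the hypothesis forces this partition to dominate $(b^c)$. It therefore has at most $c$ parts.
\end{proof}

\subsection{Root exchange}

The next lemma is \cite[Lemma~9]{CFGK23} with an additional equivariance, so we include the proof. Write $F^m=E\oplus C$, with $\dim E=e$ and $0<e<m$. Then $(F^m)^n=\mathbf E\oplus\mathbf C$, where $\mathbf E=\bigoplus_jE_j$ and $\mathbf C=\bigoplus_jC_j$. Put
\[
 \mathbf Y_j:=\Hom\Bigl(\bigoplus_{l>j}E_l,\,C_j\Bigr),\qquad \mathbf Y:=\mathbf Y_1\oplus\dots\oplus\mathbf Y_{n-1}.
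\]

\begin{lemma}\label{exchange}
Let $\Lambda'$ be a linear form on a representation of $\GL_{nm}$. Assume that it is invariant under $1+\Hom(\mathbf C,\mathbf E)$ and equivariant for $(V_{e^n}\times V_{(m-e)^n},\psi_\circ\boxtimes\psi_\circ)$. Then
\[
 \Lambda(\xi):=\int_{\mathbf Y}\Lambda'((1+y)\xi)\,dy
\]
has compactly supported integrand and is $(V_{m^n},\psi_\circ)$-equivariant. For every $\xi'$ there is a vector $\xi$ such that $\Lambda(a\xi)=\Lambda'(a\xi')$ for all $a\in\GL(E_1)$.
\end{lemma}

\begin{proof}
Put $\mathbf X_j:=\Hom(C_{j+1},\bigoplus_{l>j}E_l)$. Let $x\in\mathbf X_j$ and $y=y_1+\dots+y_j$ with $y_l\in\mathbf Y_l$. Then $xy=0$, so $(1+y)(1+x)=(1+yx)(1+x)(1+y)$. Hence
\[
 \Lambda'((1+y)(1+x)\xi)=\psi^{-1}(\tr y_jx)\,\Lambda'((1+y)\xi).
\]
The pairing of $\mathbf Y_j$ with $\mathbf X_j$ is perfect. Taking $x$ in a lattice that fixes $\xi$ shows that $y_j$ is bounded on the support of $y\mapsto\Lambda'((1+y)\xi)$. Induction on $j$ gives compact support.

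Let $\Lambda^{(j)}$ be the integral over $\mathbf Y_1\oplus\dots\oplus\mathbf Y_j$, with $\Lambda^{(0)}=\Lambda'$. Given $\xi'$, choose a lattice in $\mathbf Y_j$ that fixes it. Let $\xi$ be the average of $(1+x)\xi'$ over the dual lattice. Since $\GL(E_1)$ commutes with $\mathbf X_j$ and $\mathbf Y$, we get $\Lambda^{(j)}(a\xi)=c\,\Lambda^{(j-1)}(a\xi')$ with $c>0$ independent of $a$. Iteration gives the last assertion.

Finally, $1+\mathbf Y$ represents the cosets in $V_{m^n}$ of the stabilizer of $\mathbf E$. The form $\Lambda'$ is equivariant for this stabilizer, and $\psi_\circ$ is trivial on $1+\mathbf Y$. This gives the equivariance of $\Lambda$.
\end{proof}

\begin{lemma}\label{character}
For $k\ge1$, the space $J_{V_{k^n},\psi_\circ}(Z((k+\eta)/\eta))$ has dimension at most one. The diagonal $\GL_k$ acts on it by $\chi\circ\det$, where $\chi:=\omega_\tau|\cdot|^{|\eta|+n(k-1)/2}$.
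\end{lemma}

\begin{proof}
Put $\rho'_t:=\rho_t+\eta_t$. By exactness, we may replace the representation by the product $\Xi$ of the representations $Z[\rho'_t,\rho'_t+k-1]$. The twisted Jacquet module of $\Xi$ is one dimensional by \cite[Proposition~2 and Theorem~4]{CFGK23}. So $\GL_k$ acts by some $\chi'\circ\det$. Central characters give $\chi'^k=\chi^k$, and we may assume $k\ge2$.

The Jacquet module of $\Xi$ of type $(n,n(k-1))$ has a subquotient whose factors are the product of the $\rho'_t$ and the product of the $Z[\rho'_t+1,\rho'_t+k-1]$. Both factors have nonzero twisted Jacquet modules. Hence there is a nonzero form $\Lambda'$ as in Lemma~\ref{exchange}, with $(m,e)=(k,1)$, on which the scalars of $\GL(\mathbf E)$ act by $\omega_\tau$ times a positive character. The form $\Lambda$ is nonzero and has the same property. These scalars are the elements $\diag(z,I_{k-1})$ of the diagonal $\GL_k$. Thus $\chi'/\chi$ is positive and of finite order, so it is trivial.
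\end{proof}

Fix a nonzero $(V_{c^n},\psi_\circ)$-equivariant form $\Lambda_c$ on $\Delta(\tau,c)$. It is unique up to a scalar \cite[Theorem~4]{CFGK23}. By Lemma~\ref{character}, it transforms by $\omega_\tau\circ\det$ under the diagonal $\GL_c$.

\subsection{The Kirillov--Shalika model}

Fix $e\ge1$, and put $\Gamma:=\GL_e$ and $b_e:=((n-2)e+1)/2$. For $\xi\in\Delta(\tau,e)$ and $a\in\Gamma$, put
\[
 \cW_\xi(a):=\Lambda_e(\diag(a,I)\xi).
\]

Assume $n\ge2$. For $2\le l\le n$, let $D_l\subset\GL_{le}$ consist of the matrices whose last $e$ rows are $(0,I_e)$. Let $\cK_l$ be the twisted Jacquet module of $\Delta(\tau,e)$ for the restriction of $\psi_\circ$ to $V_{le,e^{n-l}}$. It is a $D_l$-module. Put $\cK:=\cK_2$. Let $(a_1,a_2)\in\Gamma\times\Gamma$ act on $\cK$ by $\omega_\tau(\det a_2)^{-1}\diag(a_1,a_2,\dots,a_2)$. On the functions $\cW_\xi$, this is the action $\cW(a)\mapsto\cW(a_2^{-1}aa_1)$.

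\begin{lemma}\label{kirillov}
The map $\xi\mapsto\cW_\xi$ induces an embedding of $\cK$ in $C^\infty(\Gamma)$.
\end{lemma}

\begin{proof}
We show by descending induction on $l$ that a vector $\xi\in\cK_l$ is zero if $\Lambda_e(g\xi)=0$ for all $g\in D_l$. For $l=n$ this is the injectivity of the Kirillov--Shalika model \cite[Corollary~4.4]{LM20}, which applies because $\tau$ is unitary. The case $l=2$ is the lemma.

Let $l\ge3$ and write $D_l=\GL_{(l-1)e}\ltimes R$ with $R=\Mat_{(l-1)e\times e}$. Then $\cK_{l-1}=J_{R,\psi_\circ}(\cK_l)$. Let $\xi\in\cK_l$ satisfy $\Lambda_e(g\xi)=0$ for all $g\in D_{l-1}$. Choose a compact open subgroup $K\subset\GL_{(l-1)e}$ fixing $\xi$. Let $\xi'$ be the average of $\psi_\circ(y)^{-1}y\xi$ over a large lattice in $R$.

For $g\in\GL_{(l-1)e}$, the value $\Lambda_e(g\xi')$ equals $\Lambda_e(g\xi)$ if the last $e$ rows of $g$ are close to $(0,I_e)$. Otherwise it is zero. For a large enough lattice, the first case occurs only for $g\in D_{l-1}K$. So $\Lambda_e(g\xi')=0$ on $D_l$, and $\xi'=0$. Since $\xi$ and $\xi'$ have the same image in $\cK_{l-1}$, this completes the induction.
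\end{proof}

The block $v_{1,2}$ acts on $\cW(a)$ by $\psi^{-1}(\tr av_{1,2})$. This action makes $\cK$ the space of compactly supported sections of a sheaf on $\Mat_e$. The stalk at $y$ is the twisted Jacquet module of $\Delta(\tau,e)$ for the character of $V_{e^n}$ obtained from $\psi_\circ$ by replacing $\tr v_{1,2}$ with $\tr yv_{1,2}$. The sections supported on $\Gamma$ form $C_c^\infty(\Gamma)$. Every $\cW_\xi$ has bounded support in $\Mat_e$.

\begin{lemma}\label{finite}
For each Bernstein component of the first factor $\Gamma$, the corresponding summand $\cK'$ of $\cK$ is a noetherian $\Gamma\times\Gamma$-module.
\end{lemma}

\begin{proof}
We use standard properties of the Bernstein center \cite{BD84}. Let $\mathfrak Z$ be the center of the component. It is an integral domain. Let $\cK'_0$ be the corresponding summand of $C_c^\infty(\Gamma)$. It is noetherian, and it is torsion free over $\mathfrak Z$.

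Let $y\in\Mat_e$ have kernel $F^p$, with $p\ge1$. A nontrivial character of $1+\Hom(F^e/F^p,F^p)$ is given by a nonzero map $B:F^p\to F^e/F^p$. Together with the character defining the stalk at $y$, it gives a character of $V_{p,e-p,e^{n-1}}$ supported on adjacent blocks. The associated nilpotent matrix has nonzero $n$th power, because $yB\ne0$. The wavefront partition of $\Delta(\tau,e)$ is $(n^e)$, so the corresponding twisted Jacquet module is zero. Therefore $1+\Hom(F^e/F^p,F^p)$ acts trivially on the stalk, and the stalk is a quotient of $J_{V_{p,ne-p}}(\Delta(\tau,e))$.

This Jacquet module has finite length. So the element $\varpi I_p\in\GL_p$ satisfies a nonzero polynomial equation on all these stalks at once. Fiber the matrices of corank $p$ over the Grassmannian of kernels. As a module for the first factor $\Gamma$, the sections over these matrices are then parabolically induced from a representation of $\GL_p\times\GL_{e-p}$ on which $\varpi I_p$ satisfies such an equation.

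Finitely many components of this Levi subgroup lie over the given component. The center of each is a domain, finite over $\mathfrak Z$, in which $\varpi I_p$ is not constant. Thus the ideal generated by our polynomial in $\varpi I_p$ contains a nonzero element of $\mathfrak Z$. Taking a product over these components and over $p$, we obtain $0\ne z\in\mathfrak Z$ with $z\cK'\subset\cK'_0$.

Both $\mathfrak Z$ and $\cK'_0$ are graded by the valuation of the determinant. By Lemma~\ref{kirillov} and boundedness of supports, an element of $\cK'$ is a series of homogeneous elements of $\cK'_0$ with degrees bounded below. The product of its lowest term with the lowest term of $z$ is nonzero. Hence $z$ embeds $\cK'$ in $\cK'_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{layers}]
If $n=1$, the only shape of size $e$ is $\kappa=e$, and we take $\Theta_\kappa:=Z(\kappa)$. The theorem is then the formula at the end of Section~2.1. Assume $n\ge2$. Let $\Theta_\kappa$ be the space $J_{V_{e^{n-1}},\psi_\circ}(Z(e/\kappa))$, with $a\in\Gamma$ acting by
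\[
 \omega_\tau(\det a)\,|\det a|^{n(e-1)/2}\diag(a^*,\dots,a^*).
\]
Put $\Theta_\kappa^*(a):=\Theta_\kappa(a^*)$.

The stalk of $\cK$ at zero is $J_{V_{e^{n-1}},\psi_\circ}(J_{V_{e,(n-1)e}}\Delta(\tau,e))$. By \eqref{KL}, it has a filtration with quotients
\begin{equation}\label{stalk}
 Z(\kappa)\nu^{b_e}\boxtimes\Theta_\kappa^*\nu^{-b_e},\qquad |\kappa|=e.
\end{equation}
On smooth functions on $\Gamma$, the left and right actions of the Bernstein center agree up to the involution $a\mapsto a^{-1}$. By Lemma~\ref{kirillov}, the same holds on $\cK$, and hence on \eqref{stalk}. So the center acts on $\Theta_\kappa^*$ as it does on $Z(\kappa)^\vee$. Equivalently, it acts on $\Theta_\kappa$ as it does on $Z(\kappa)$. By Lemma~\ref{finite}, the module \eqref{stalk} is finitely generated. The center acts on it by a character, so it has finite length. Thus $\Theta_\kappa$ has finite length.

Now consider \eqref{Espace}. By \eqref{KL}, the inner Jacquet module is filtered by twists of
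\[
 Z(\eta)\boxtimes Z(\mu/\eta)\boxtimes Z((m+i)/\mu),\qquad |\eta|=ni+e,\quad |\mu|-|\eta|=nk.
\]
By Lemma~\ref{rows}, a quotient contributes only if $\mu-\eta\le k$ and $m+i-\mu\le e$. The first condition and the sizes force $\mu=\eta+k$. The second then gives $\eta=i+\kappa$ for a shape $\kappa$ of size $e$. With the modulus character included, this quotient is
\[
 Z(i+\kappa)\nu^{c_1}\boxtimes Z((k+\kappa)/\kappa)\nu^{c_2}\boxtimes Z(e/\kappa)\nu^{c_3},
\]
where
\[
 2c_1=1-i-e+(n-1)m,\quad
 2c_2=1-m-(n-1)i+(n-2)e,\quad
 2c_3=1-2e-(n-1)(i+k).
\]
Apply Lemma~\ref{character} to the middle factor and use \eqref{Eaction}. The group $G_e$ acts trivially, since its elements have determinant one. The exponent of $|\det A|$ is $s+\beta_e+c_1=s-(i-1)/2$. The element $a$ acts by $\omega_\tau(\det a)\diag(a^*,\dots,a^*)$ on $J_{V_{e^{n-1}},\psi_\circ}(Z(e/\kappa))$, multiplied by $|\det a|$ to the power
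\[
 s+\alpha_e-\frac{m(n-1)(n-2)}2+e+\frac{n(k-1)}2+nc_2-(n-1)c_3=s'+\frac{n(e-1)}2 .
\]
This is the action on $\Theta_\kappa\nu^{s'}$.
\end{proof}

\section{Shapes and poles}\label{poles}

Fix $s$. We regard a supercuspidal support $\fc$ as a multiplicity function, and put
\[
 o_j(\fc):=\fc(\rho_j^+)-\fc(\rho_j^--1),\qquad o(\fc):=\sum_jo_j(\fc).
\]
For an irreducible representation $\pi$ of a general linear group, let $\fc(\pi)$ be the support of $\pi^\vee\nu^{-s'}$. Write $o_j(\pi):=o_j(\fc(\pi))$ and $o(\pi):=o(\fc(\pi))$.

For supercuspidal $\pi$ and $\rho$, the factor $\gamma(z,\pi\times\rho,\psi)$ has a simple zero at $s'$ if $\pi^\vee\nu^{-s'}\simeq\rho$. It has a simple pole there if $\pi^\vee\nu^{-s'}\simeq\rho-1$. Otherwise it is finite and nonzero. Summing over $\rho\in[\rho_j^-,\rho_j^+]$ gives, for every irreducible $\pi$,
\begin{equation}\label{order}
 o_j(\pi)=\operatorname{ord}_{z=s'}\gamma(z,\pi\times\delta_j,\psi).
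\end{equation}
Since $L$-factors have no zeros,
\begin{equation}\label{zeropole}
 o_j(\pi)>0\ \text{ for some }j\quad\Longrightarrow\quad L(s',\pi\times\tau)=\infty .
\end{equation}

\begin{lemma}\label{prefix}
Let $\delta'_1,\dots,\delta'_l$ be essentially square-integrable, with weakly increasing exponents. If $L(s',\delta'_l\times\tau)=\infty$, then $\sum_{p\le l}o(\delta'_p)>0$. Consequently, if $\pi\in\Jac(\sigma)$ and $L(s',\pi\times\tau)=\infty$, then some $\pi'\in\Jac(\sigma)$ of rank at most that of $\pi$ has $o(\pi')>0$.
\end{lemma}

\begin{proof}
The pole and the bound $\theta<1/2$ give $\Rea s'+\ex(\delta'_p)<1/2$ for all $p\le l$. Hence every $L(1-s',(\delta'_p)^\vee\times\tau^\vee)$ is finite. The product of the $\gamma$-factors therefore vanishes at $s'$, and we use \eqref{order}.

For the second assertion, embed $\pi$ in the product of its Langlands data, ordered by increasing exponents. Cut the product after a factor that has a pole. By Frobenius reciprocity and transitivity of Jacquet functors, $\Jac(\sigma)$ contains a representation with the support of this initial part.
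\end{proof}

Let $\fc_\kappa$ be the support of $Z(\kappa)$. Let $\kappa^j$ be the shape that agrees with $\kappa$ on the rows of $\delta_j$ and is zero elsewhere. Thus $\fc_\kappa=\sum_j\fc_{\kappa^j}$.

\begin{lemma}\label{positive}
We have $o_j(\fc_{\kappa^{j'}})\ge0$ for all $j,j'$. The inequality is strict if $\kappa^{j'}\ne0$, $\rho_j^+=\rho_{j'}^+$ and $\rho_j^-\le\rho_{j'}^-$.
\end{lemma}

\begin{proof}
In the Young diagram of $\kappa^{j'}$, number the rows and columns from zero. The box in row $l$ and column $c$ contributes $\rho_{j'}^++c-l$. All these representations are at least $\rho_{j'}^-$, and $\rho_{j'}^+$ occurs if the diagram is not empty. Moving a box up by one row shows that the multiplicity of $\rho$ is at most that of $\rho+1$ whenever $\rho<\rho_{j'}^+$.

We may assume that the two segments lie on the same cuspidal line. If $\rho_j^-\le\rho_{j'}^-$, then $\rho_j^--1$ does not occur. This gives both assertions in that case. If $\rho_j^->\rho_{j'}^-$, then $\rho_j^+\le\rho_{j'}^+$, because the exponents of $\delta_j$ and $\delta_{j'}$ differ by less than one. The monotonicity of the multiplicities then gives the inequality.
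\end{proof}

Taking $j=j'$ and using \eqref{zeropole}, we obtain
\begin{equation}\label{shapepole}
 \fc(\pi)=\fc_\kappa\ \text{ for some }\kappa\ne0\quad\Longrightarrow\quad L(s',\pi\times\tau)=\infty .
\end{equation}

\begin{lemma}\label{minimal}
Suppose that condition (iv) of Theorem~\ref{main} fails. Let $\pi\in\Jac(\sigma)$ have the smallest rank $e$ among the elements with $o(\pi)>0$.
\begin{enumerate}
\item[(a)] If $\pi'\in\Jac(\sigma)$ has rank less than $e$, then $L(s',\pi'\times\tau)$ is finite.
\item[(b)] At most $o(\pi)$ shapes $\kappa$ satisfy $\fc_\kappa=\fc(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The existence of $\pi$ and part (a) follow from Lemma~\ref{prefix}. A supercuspidal Jacquet module of $\pi$ shows that $\fc(\pi)=\fc'+\{\rho\}$, where $\fc'$ is empty or equals $\fc(\pi')$ for some $\pi'\in\Jac(\sigma)$ of smaller rank. By (a) and \eqref{zeropole}, $o_j(\fc')\le0$ for all $j$. Hence $o_j(\pi)\le1$, with equality only if $\rho_j^+=\rho$.

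Suppose that $\fc_\kappa=\fc(\pi)$. By Lemma~\ref{positive}, every $o_j(\pi)$ is $0$ or $1$, and it is $1$ when $\kappa^j\ne0$. Suppose that $\kappa^j$ and $\kappa^{j'}$ are both nonzero, with $j\ne j'$. Then $\rho_j^+=\rho_{j'}^+=\rho$, and we may assume $\rho_j^-\le\rho_{j'}^-$. Lemma~\ref{positive} gives $o_j(\pi)\ge2$, a contradiction.

So $\kappa=\kappa^j$ for one of the $o(\pi)$ indices $j$ with $o_j(\pi)=1$. A Young diagram is determined by the lengths of its diagonals. Hence $j$ and $\fc(\pi)$ determine $\kappa$.
\end{proof}

\section{The local identity}\label{identity}

\subsection{Homology of the boundary}

Let $\pi$ be an irreducible representation of $\GL_e$, and let $|\kappa|=e$. The space
\begin{equation}\label{piece}
 \rH_j(\GL_e,\Theta_\kappa\nu^{s'}\otimes\pi)
\end{equation}
is dual to $\Ext^j_{\GL_e}(\Theta_\kappa\nu^{s'},\pi^\vee)$. By Theorem~\ref{layers}, it is zero unless $\fc(\pi)=\fc_\kappa$. Both representations have finite length. So \eqref{piece} is finite dimensional and vanishes for $j>e$. The alternating sum of its dimensions is zero, because $\GL_e$ has noncompact center. See \cite[Section~2]{P18} for these facts.

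Filter $\cE_{e,s}$ by Theorem~\ref{layers}, and filter $r_E(\sigma)$ by a composition series. By \eqref{homology}, for $e>0$ the modules $\rH_j(G,J_{e,s}\otimes\sigma)$ have finite length, vanish for $j>e$, and have alternating sum zero. The long exact sequences of the orbit filtration now give all of Theorem~\ref{euler} except the inequality.

If (iv) holds, then \eqref{shapepole} shows that \eqref{piece} is zero for every $\pi\in\Jac(\sigma)$. Hence all boundary terms have zero homology. This proves that (iv) implies (i), and it proves the last assertion of Theorem~\ref{main}.

\subsection{Variation of the parameter}\label{families}

Put $\cA:=\bbC[X^{\pm1}]$ and $\ft:=X-q_F^{-s}$. Let $\cO$ be the localization of $\cA$ at the ideal $(\ft)$. The parameter enters Section~\ref{orbits} and Theorem~\ref{layers} only through the character $\nu^s$, which is trivial on unipotent groups. We may therefore replace $\nu^s$ by the character $X^{\val\det}$, with values in $\cA$ or $\cO$. We indicate this by the subscript $\cA$ or $\cO$ in place of $s$. Reduction modulo $\ft$ recovers the original modules.

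Consider the module $\Theta_\kappa\nu^{s'}\otimes\pi$ in this family. The central element $\varpi I_e$ acts on it by $cX^e$ for some $c\in\bbC^\times$, and it acts trivially on homology. So $1-cX^e$ kills the homology. This polynomial has simple roots. Hence the homology over $\cO$ is killed by $\ft$. In particular, the coinvariants over $\cO$ equal their reduction modulo $\ft$:
\begin{equation}\label{killed}
 \text{they are killed by $\ft$, finite dimensional, and zero unless $\fc(\pi)=\fc_\kappa$.}
\end{equation}

Put $M:=(J_\cO\otimes\sigma)_G$ and $T:=((J_\cO/J_{0,\cO})\otimes\sigma)_G$. Then $T$ is an $H$-module of finite length. The first homology of the boundary is $\ft$-power torsion, while $\Pi_\cO$ is torsion free. We obtain an exact sequence
\[
 0\longrightarrow\Pi_\cO\longrightarrow M\longrightarrow T\longrightarrow0 .
\]
Write $M[\ft]$ and $T[\ft]$ for the kernels of $\ft$. The snake lemma gives
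\[
 0\longrightarrow M[\ft]\longrightarrow T[\ft]\longrightarrow\Pi_s\xrightarrow{\ \phi_s\ }\bI_s\longrightarrow T/\ft T\longrightarrow0 .
\]
Since $T$ has finite length, $T[\ft]$ and $T/\ft T$ have the same composition factors. Thus the class of $\bI_s$ is the sum of the classes of $\Pi_s$ and $M[\ft]$. This completes the proof of Theorem~\ref{euler}.

It also shows that (iii) implies (ii). Since (i) implies (iii), it remains to prove that $\phi_s$ is not injective when (iv) fails.

\subsection{Two zeta integrals}

\begin{lemma}\label{GK}
Let $\pi$ be an irreducible representation of $\GL_e$ with $o(\pi)>0$. There are a matrix coefficient $\omega$ of $\pi$, a function $\Phi\in C_c^\infty(\Mat_e)$ and a vector $\xi'\in\Delta(\tau,e)$ such that
\[
 \zeta(z):=\int_{\GL_e}\Phi(a)\,\cW_{\xi'}(a)\,\omega(a)\,|\det a|^{z-b_e}\,d^\times a
\]
has a pole of order at least $o(\pi)$ at $z=s'$. The integral converges for large $\Rea z$ and is continued as a rational function of $q_F^{-z}$.
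\end{lemma}

\begin{proof}
For $n=1$, these are the integrals of Godement and Jacquet \cite{GJ72}. They generate the fractional ideal of $L(z,\pi\times\tau)$. By \eqref{order}, this factor has a pole of order at least $o(\pi)$.

For $n\ge2$, take $\Phi=1$ on the support of $\cW_{\xi'}$. Then $\zeta$ is the Ginzburg--Kaplan integral. Kaplan proved its convergence and rationality, and the functional equation
\[
 \zeta^*(z)=\pm\gamma(z,\pi\times\tau,\psi^{\pm1})\,\zeta(z),
\]
for every irreducible $\pi$, with the $\gamma$-factor of \cite{JPSS83}. See \cite[Appendix~A]{CFK24}, and also \cite{Ze24}. The signs depend on conventions and play no role here.

The dual integral $\zeta^*$ involves a function $\cW^*$ in the $(V_{e^n},\psi_\circ^{-1})$-model of $\Delta(\tau^\vee,e)$, and $\xi'\mapsto\cW^*$ is a bijection onto that model. It integrates $\cW^*$ against a matrix coefficient and a power of $|\det a|$ over the matrices
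\[
 \begin{pmatrix}a&&\\ y&I_{(n-2)e}&\\ &&I_e\end{pmatrix},\qquad a\in\GL_e,\quad y\in\Mat_{(n-2)e\times e}.
\]
These form a closed subset of $V_{e^n}\backslash D_n$. The Kirillov--Shalika model contains all smooth equivariant functions with compact support modulo $V_{e^n}$ \cite{LM20}. So $\zeta^*$ can be made a nonzero constant. Now use \eqref{order}.
\end{proof}

We next define an integral on $J_\cA\otimes\sigma$. Recall from \cite[Section~3.2]{CFGK23} the embeddings
\begin{equation}\label{embed}
 \Delta(\tau,c+c')\hookrightarrow\Delta(\tau,c)\nu^{-c'/2}\times\Delta(\tau,c')\nu^{c/2}.
\end{equation}
By Frobenius reciprocity, $J_{V_{ni,nm}}(\Delta)$ has a quotient whose first factor is a twist of $\Delta(\tau,i)$ and whose second factor is $\Delta(\tau,m)\nu^{(1-n)i/2}$. Apply a nonzero linear form to the first factor and $\Lambda_m$ to the second. This gives a form $\Lambda$ on $\Delta$. It is $(V,\psi_\ell)$-equivariant for every frame with $\ell_W=(0,I_m)$. It is invariant under $\diag(I_{ni},g,\dots,g)$ for $g\in G$.

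Write $Y=Y_0\oplus W^-\oplus Y_0^*$, where $Y_0$ is isotropic of dimension $ni$ and $W^-$ is $W$ with its form negated. Let $\cL_0\subset\cL$ be the closed subvariety of the subspaces that contain $Y_0$. Fix a basis of $Y_0$. For $A_1,A_2\in\End(W)$, let $\ell(A_1,A_2)$ consist of this basis followed by the map $w\mapsto(A_1w,A_2w)\in W\oplus W^-$. We choose the identification of $W^-$ so that $\ell(1,1)$ spans a point of $\cL$. The frames $\ell(1,g^{-1})$ with $g\in G$ then parametrize the points of $\cL_0$ that meet $W$ trivially.

For $f\in J_\cA$, put
\[
 \varphi_f(g):=\Lambda\bigl(\tilde f(\ell(1,g^{-1}))\bigr)=\sum_l\varphi_{f,l}(g)X^l\in\cA .
\]
By \eqref{rule1}, \eqref{rule2} and the invariance of $\Lambda$, we have $\varphi_{g_1f}(g)=\varphi_f(g_1^{-1}g)$ for $g_1\in G$.

Each $\varphi_{f,l}$ has compact support, and it is zero for $l\ll0$. To see this, cover $\cL_0$ by a compact set of frames $\ell(A_1,A_2)$. Only finitely many powers of $X$ occur in $\tilde f$ on this set. If $g=A_1A_2^{-1}$, then by \eqref{rule1} the exponents in $\varphi_f(g)$ differ from $\val\det A_1$ by a bounded amount. On our set, $\val\det A_1$ is bounded below. The frames where it is also bounded above form a compact set, on which $g$ is continuous.

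For any linear form $v^*$ on $\sigma$, we may therefore define
\[
 \cZ(f\otimes v):=\sum_lX^l\int_G\varphi_{f,l}(g)\,v^*(\sigma(g^{-1})v)\,dg\ \in\ \bbC((X)).
\]
This map is $\cA$-linear and $G$-invariant. If $f\in J_{0,\cA}$, then $\varphi_f$ has compact support and $\cZ(f\otimes v)\in\cA$. Hence $\cZ$ induces an $\cO$-linear map
\begin{equation}\label{Zmap}
 \cZ:M\longrightarrow\bbC((X)),\qquad \cZ(\Pi_\cO)\subset\cO .
\end{equation}

\subsection{The exceptional parameters}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Assume that (iv) fails. Take $\pi$ and $e$ as in Lemma~\ref{minimal}, and put $o:=o(\pi)\ge1$. Choose a Witt decomposition $W=E\oplus W'\oplus E^*$ such that $\pi$ occurs in $r_{E^*}(\sigma)$. This Jacquet module is a direct sum according to supercuspidal supports on $\GL(E^*)$. After replacing $\pi$ by a representation with the same support, we may assume that it has an irreducible \emph{submodule} $\pi\boxtimes\sigma'$.

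We construct $y\in M$ with the following two properties.
\begin{enumerate}
\item[(a)] The series $\cZ(y)$ is a rational function with a pole of order at least $o$ at $\ft=0$.
\item[(b)] We have $\ft^oy\in\Pi_\cO$.
\end{enumerate}
This will finish the proof. Indeed, (a) and \eqref{Zmap} show that $\ft^oy\notin\ft\Pi_\cO$. So $\ft^oy$ has nonzero image in $\Pi_s$. Its image in $\bI_s=M/\ft M$ is zero because $o\ge1$.

\smallskip
\emph{The data.} Take $\omega$, $\Phi$ and $\xi'$ from Lemma~\ref{GK}. The representation $a\mapsto\pi({}^ta^{-1})$ is isomorphic to $\pi^\vee$, so we can write $\omega(a)=\langle\pi({}^ta)w,w^\vee\rangle$. Choose $w'\in\sigma'$ and $w'^\vee\in\sigma'^\vee$ with $\langle w',w'^\vee\rangle=1$. Let $v\in\sigma$ lift $w\otimes w'$. Extend $w^\vee\otimes w'^\vee$ to a linear form on $r_{E^*}(\sigma)$, and let $v^*$ be its pullback to $\sigma$.

By \eqref{embed}, $\Delta(\tau,e)\nu^{(n-1)(m-e)/2}$ and a twist of $\Delta(\tau,m-e)$ are the factors of a quotient of $J_{V_{ne,n(m-e)}}(\Delta(\tau,m))$. Apply Lemma~\ref{exchange} to the form $\Lambda_e\otimes\Lambda_{m-e}$ on this quotient. The resulting form is a nonzero multiple of $\Lambda_m$. Hence there is $\xi\in\Delta$ with
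\begin{equation}\label{slice}
 \Lambda(\diag(I_{ni},a,I)\xi)=|\det a|^{(n-1)(m-e-i)/2}\,\cW_{\xi'}(a)\qquad(a\in\GL(E)).
\end{equation}

Choose a compact open subgroup $K_1\subset U_E$ whose elements $u$ fix $v$ and satisfy $\diag(I_{ni+m},u,\dots,u)\xi=\xi$. Choose compact open subgroups $K_2\subset G_e$, fixing $w'$, and $K_3\subset U_{E^*}$.

\smallskip
\emph{The chart.} For $c=(u,a,b,\bar u)\in U_E\times\End(E)\times G_e\times U_{E^*}$, put
\[
 \ell_c:=\ell(A_1,A_2),\qquad A_1:=u\diag(a,1,1),\qquad A_2:=\bar u^{-1}\diag(1,b^{-1},{}^ta).
\]
If $a$ is invertible, then
\begin{equation}\label{cell}
 A_1A_2^{-1}=u\diag(a,b,{}^ta^{-1})\bar u
\end{equation}
runs over the big cell of $G$. The kernels of $A_1$ and $A_2$ meet trivially for every $a$. By density, $\ell_c$ is always a frame of a point $L_c\in\cL_0$.

The map $c\mapsto L_c$ is injective, also over an algebraic closure of $F$. Indeed, consider the vectors $(A_1w,A_2w)$ whose second component lies in $(E^*)^\perp$. Their first components form $(uE^*)^\perp$, which determines $u$. In the same way $L_c$ determines $\bar u$, and then it determines $a$ and $b$. By \eqref{cell} the map is birational, and $\cL_0$ is smooth. By Zariski's main theorem it is an open immersion.

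Let $\Omega$ be the set of $L\in\cL$ such that every $e$-plane in $L\cap W$ belongs to $K_1E^*$. Since $K_1E^*$ is open in the compact variety of isotropic $e$-planes, $\Omega$ is open. It contains $L_c$ for $u\in K_1$, because $L_c\cap W\subset uE^*$. The planes in $K_1E^*$ meet $E^\perp$ trivially. Hence $\dim(L\cap W)\le e$ on $\Omega$.

By the last paragraph of Section~\ref{frames}, there is $f\in J_\cA$, supported in $\Omega$, with
\[
 \tilde f(\ell_c)=\mathbf 1_{K_1}(u)\,\Phi(a)\,\mathbf 1_{K_2}(b)\,\mathbf 1_{K_3}(\bar u)\,[\xi],
\]
and vanishing at the points of $\cL_0$ outside the chart. Let $y$ be the class of $f\otimes v$ in $M$.

\smallskip
\emph{Proof of (a).} The function $\varphi_f$ is supported on the elements $g$ in \eqref{cell} with $(u,b,\bar u)\in K_1\times K_2\times K_3$. For such $g$ we have $\ell(1,g^{-1})=\ell_c\diag(I_{ni},A_1)^{-1}$. By the invariance of $\Lambda$ and the choice of $K_1$,
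\[
 \Lambda(\diag(I_{ni},A_1,I)\xi)=\Lambda(\diag(I_{ni},a,I)\xi).
\]
Equations \eqref{rule1} and \eqref{slice} now give
\[
 \varphi_f(g)=X^{\val\det a}\,|\det a|^{\lambda+(n-1)(m-e-i)/2}\,\Phi(a)\,\cW_{\xi'}(a).
\]
The modulus character of $P_E$ is $|\det a|^{m-e-\epsilon}$. Thus
\[
 v^*(\sigma(g^{-1})v)=|\det a|^{(m-e-\epsilon)/2}\omega(a),\qquad
 dg=|\det a|^{-(m-e-\epsilon)}\,du\,d^\times a\,db\,d\bar u .
\]
The total exponent of $|\det a|$ is
\[
 \lambda+\frac{(n-1)(m-e-i)}2-\frac{m-e-\epsilon}2=\frac{i+1}2-b_e .
\]
Hence $\cZ(y)$ is a positive multiple of the expansion of $\zeta(z+\frac{i+1}2)$ in $X=q_F^{-z}$. Lemma~\ref{GK} gives (a).

\smallskip
\emph{Proof of (b).} The section $f$ is supported on the orbits of index less than $e$ and on the orbit where $L\cap W$ is conjugate to $E^*$. Let $J'\subset J_\cO$ be the submodule of sections supported on these orbits.

For $0<e'<e$, we have $(J_{e',\cO}\otimes\sigma)_G=0$ by Lemma~\ref{minimal}(a), \eqref{shapepole} and \eqref{killed}. By right exactness, restriction to the last orbit induces an isomorphism
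\[
 ((J'/J_{0,\cO})\otimes\sigma)_G\ \simeq\ (J_{e,\cO}\otimes\sigma)_G .
\]
So it suffices to show that $\ft^o$ kills the image of $f\otimes v$ on the right.

Use \eqref{terms} and \eqref{integral} with the plane $E^*$. Since $f$ is supported in $\Omega$, the value $f(g,h)$ is zero unless $g^{-1}E^*\in K_1E^*$. This condition means $g\in P_{E^*}K_1$. The group $K_1$ fixes $v$, and $\pi\boxtimes\sigma'$ is a submodule of $r_{E^*}(\sigma)$. So for these $g$, the vector $\sigma(g)v$ projects into $\pi\boxtimes\sigma'$. Therefore all values of \eqref{integral} lie in the image of
\[
 \bigl(\cE_{e,\cO}\otimes(\pi\boxtimes\sigma')\bigr)_{\GL_e}.
\]
By Theorem~\ref{layers}, \eqref{killed} and Lemma~\ref{minimal}(b), this module has a filtration with at most $o$ nonzero quotients, each killed by $\ft$. Hence $\ft^o$ kills it. This proves (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{halfplane}]
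Suppose that some $L(s',\delta'_p\times\tau)$ is infinite. By Frobenius reciprocity, $\Jac(\sigma)$ contains a representation with the support of $\delta'_1\times\dots\times\delta'_p$. By Lemma~\ref{prefix} and \eqref{zeropole}, $s$ is exceptional.

Suppose that all these factors are finite. Since $\Rea s'>\theta$, the factor $L(s',\delta\times\tau)$ is finite whenever $\ex(\delta)\ge0$. In particular, it is finite for $\delta=(\delta'_p)^\vee$. By the geometric lemma, the support of any $\pi\in\Jac(\sigma)$ is a sum of supports of two kinds:
\begin{itemize}
\item first factors of Jacquet modules of the $\delta'_p$ and of their duals;
\item elements of $\Jac(\sigma_0)$.
\end{itemize}
We show that $o\le0$ on each of them.

Let $\delta$ be $\delta'_p$ or its dual, and let $\delta''$ be the first factor of one of its Jacquet modules. Then $\fc(\delta'')$ is a lower part of the segment $\fc(\delta)$. Suppose that it contains $\rho_j^+$. By \eqref{zeropole}, $\fc(\delta)$ contains $\rho_j^--1$. So $\fc(\delta'')$ also contains $\rho_j^--1$. Thus $o_j(\delta'')\le0$ for all $j$.

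Let $\pi_0\in\Jac(\sigma_0)$ satisfy $L(s',\pi_0\times\tau)=\infty$. The smallest exponent in its Langlands data is then negative. The corresponding factor belongs to $\Jac(\sigma_0)$, which contradicts Casselman's criterion for temperedness. So $o\le0$ on $\Jac(\sigma_0)$ by \eqref{zeropole}.

By additivity, $o\le0$ on $\Jac(\sigma)$. Lemma~\ref{prefix} now gives condition (iv).
\end{proof}

\end{document}
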